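\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\pet}{\text{\rm pro\'et}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\HT}{HT}
\DeclareMathOperator{\cl}{cl}
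\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Spec}{Spec}

\title[Unramified Cohomology of Moduli Spaces]{Infinite Unramified Cohomology for Moduli Spaces of Sheaves on K3 Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $\ell$-torsion of the Brauer group of a moduli space of sheaves on a K3 surface is its second unramified cohomology group, and it is finite. We show that this finiteness fails in higher degrees. If the K3 surface cannot be defined over a number field, the unramified cohomology of the moduli space is infinite modulo every prime, in every even degree from four up to the dimension. The higher Chow group $\CH^3(-,1)$ is also infinite modulo every prime. The same holds for powers of the surface, and for the variety of lines on a very general cubic fourfold. The classes are constructed from rational curves on isogenous K3 surfaces, and are distinguished by their ramification along Noether--Lefschetz loci.
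\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be a complex projective K3 surface, let $v$ be a primitive Mukai vector with $v^2=2n-2>0$, and let $H$ be a generic polarisation. When it is non-empty, the moduli space $M=M_H(v)$ of stable sheaves is a hyperk\"ahler manifold of dimension $2n$. Many invariants of $M$ can be read off from the Mukai lattice of $S$. For the Brauer group, this was done by Mattei and Meinsma \cite{MM24}, who proved that there is a short exact sequence
\begin{equation}\label{eq:MM}
0\to\langle\alpha\rangle\to\Br(M)\to\Br(S)\to0,
\end{equation}
where $\alpha$ obstructs the existence of a universal sheaf.

The Brauer group belongs to a sequence of birational invariants, the \emph{unramified cohomology groups} $H^i_{\nr}(M,\Z/\ell)$, where $\ell$ is a prime. The second one is the finite group $\Br(M)[\ell]$. It is natural to ask whether the higher groups also have a description in terms of lattices, and first of all whether they are finite. All unramified cohomology groups of $S$ itself are finite, and the integral cohomology of $M$ is torsion-free and concentrated in even degrees.

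Finiteness is known to fail for some other varieties. For a smooth complex projective variety, $H^3_{\nr}(X,\Z/\ell)$ is infinite exactly when $\CH^2(X)/\ell$ is. Schoen \cite{Sch02} found the first examples, and further ones were given in \cite{RS10,Tot16,Sca23}. The following result covers all primes at once.

\begin{theorem}\cite{Tot16}
If $A$ is a very general principally polarised complex abelian threefold, then $\CH^2(A)/\ell$ is infinite for every prime $\ell$.
\end{theorem}

These examples come from cycles whose Abel--Jacobi invariants lie in $H^3$. See \cite{AZ25} for related examples involving higher Chow groups. Since $M$ has no odd cohomology, this source of classes is not available. Our main result is that the answer to the question above is nevertheless negative.

\begin{theorem}[See Corollary \ref{cor:moduli}]\label{thm:intromoduli}
Suppose that $S$ cannot be defined over $\Qbar$, and let $M=M_H(v)$ have dimension $2n\geq4$. Then for every prime $\ell$, the groups
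\[
H^{2k}_{\nr}(M,\Z/\ell)\quad(2\leq k\leq n)\qquad\text{and}\qquad\CH^3(M,1)/\ell
\]
are infinite.
\end{theorem}

The hypothesis excludes only countably many K3 surfaces. There is no further condition on the degree, the Picard lattice or the reduction of $S$. The theorem applies in particular to Hilbert schemes of points and to Beauville--Mukai systems. It shows that, in contrast with \eqref{eq:MM}, all but finitely many unramified classes in these degrees do not come from the cohomology of $M$. We deduce it from the following statement, in which moduli spaces do not appear.

\begin{theorem}[See Theorem \ref{thm:main}]\label{thm:intromain}
Let $X$ be a smooth complex projective variety. Let $\sigma_X$ be a holomorphic $2$-form on $X$ which is induced, by an algebraic correspondence, from a K3 surface that cannot be defined over $\Qbar$. If $\sigma_X^k\neq0$ and $k\geq2$, then $H^{2k}_{\nr}(X,\Z/\ell)$ and $\CH^3(X,1)/\ell$ are infinite for every prime $\ell$.
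\end{theorem}

We outline the proof. Regard $X$ as the geometric generic fibre of a family over a curve $B$. If its unramified cohomology were finite, the Galois group of $\C(B)$ would act on it with only finitely many branch points. We produce infinitely many, at points where the family has good reduction. There are three steps.

Firstly, on a K3 surface $Y$, each rational curve in $|H|$ gives a proof of the relation $\Delta_*H=H\times o+o\times H$ of Beauville and Voisin \cite{BV04}. Two such proofs differ by an element of $\CH^3(Y\times Y,1)$. Cycles of this kind are due to Chen and Lewis \cite{CL11}, who studied their real regulators. We let one of the two curves break along a Noether--Lefschetz divisor, as is done for $\CH^2(Y,1)$ in \cite{CL05,Sre24}. This gives an unramified class whose local monodromy is the square of the new divisor class.

Secondly, we transport this single Noether--Lefschetz divisor to infinitely many points of $B$, using chains of two-dimensional moduli spaces of twisted sheaves. These realise the isogenies of Buskin \cite{Bus19} and Huybrechts \cite{Huy19}. The idea of multiplying one cycle by isogenies goes back to Nori \cite{Nor89}, and is also used in \cite{RS10,Tot16}. We choose our isogenies by approximating at the real place and at $\ell$ simultaneously. This is what allows $B$ to be an arbitrary non-constant family.

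Thirdly, we show that the monodromy remains non-zero at the generic point of $X$, modulo a fixed power of $\ell$. For this we use a form of the theorem of Bloch and Esnault \cite{BE96} which needs no assumption on the reduction of $X$.

\subsection*{Applications}
Theorem \ref{thm:intromain} applies to the powers $S^k$, and to generalised Kummer varieties. Together with a theorem of Markman \cite{Mar24}, it also gives the following.

\begin{theorem}[See Corollary \ref{cor:K3n}]
Let $X$ be a projective hyperk\"ahler manifold of $\mathrm{K3}^{[n]}$-type, $n\geq 2$, which has Picard rank at least $4$ and cannot be defined over $\Qbar$. Then the conclusion of Theorem \ref{thm:intromoduli} holds for $X$.
\end{theorem}

The phenomenon is not confined to varieties associated with K3 surfaces. The first two steps can be replaced by a direct argument for one locally complete family.

\begin{theorem}[See Theorem \ref{thm:fano}]
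Let $X$ be the variety of lines on a very general cubic fourfold. Then $H^4_{\nr}(X,\Z/\ell)$ and $\CH^3(X,1)/\ell$ are infinite for every prime $\ell$.
\end{theorem}

Our method needs a transcendental parameter, and we do not settle the case of K3 surfaces defined over $\Qbar$. We also make no claim about odd degrees, or about ordinary Chow groups.

\section{Unramified cohomology and higher Chow groups}

Throughout, $\ell$ is a fixed prime. All our fields contain all roots of unity. We fix a compatible system of them and omit Tate twists.

\subsection{Unramified cohomology}
Our reference is \cite{BO74}. Let $X$ be a smooth connected projective variety over an algebraically closed field $\Omega$ of characteristic zero. The group
\[
H^i_{\nr}(X,\Z/\ell^N)\subset H^i(\Omega(X),\Z/\ell^N)
\]
consists of the classes with trivial residue along every prime divisor. In particular, it contains every class defined outside a closed subset of codimension two. It equals $H^0(X,\mathcal H^i)$, where $\mathcal H^i$ is the Zariski sheaf associated with $U\mapsto H^i(U,\Z/\ell^N)$. The coniveau spectral sequence gives an exact sequence
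\begin{equation}\label{eq:BO}
H^4(X,\Z/\ell^N)\to H^4_{\nr}(X,\Z/\ell^N)\xrightarrow{d_2}H^2(X,\mathcal H^3).
\end{equation}
For $x\in H^i(X,\Z_\ell)$, we write $[x]_N$ for its image in $H^i(\Omega(X),\Z/\ell^N)$.

Over any field, an element of $\CH^3(X,1)$ is represented by a finite sum $\sum(Z_i,f_i)$. Here $Z_i\subset X$ is a subvariety of codimension two, $f_i$ is a non-zero rational function on $Z_i$, and $\sum\dv(f_i)=0$. The Kummer classes of the $f_i$ define a map $\CH^3(X,1)/\ell^N\to H^2(X,\mathcal H^3)$. By purity, they also define a class in $H^5_Z(X,\Z/\ell^N)$, where $Z=\bigcup Z_i$. Forgetting the support gives the cycle class map
\[
\cl\colon\CH^3(X,1)\to H^5(X,\Z/\ell^N).
\]
It is compatible with correspondences and with localisation \cite{Blo86,GL01}.

As in \cite{Tot16}, it is convenient to work modulo a large power of $\ell$.

\begin{lemma}\label{lem:devissage}
If $H^i_{\nr}(X,\Z/\ell)$ is finite, then $H^i_{\nr}(X,\Z/\ell^N)$ is finite for all $N$.
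\end{lemma}

\begin{proof}
By the norm residue theorem \cite{Voe11}, the sequence
\[
0\to H^j(E,\Z/\ell)\to H^j(E,\Z/\ell^N)\to H^j(E,\Z/\ell^{N-1})
\]
is exact for every $j$ and every field $E\supset\Omega$. Applying this to $\Omega(X)$ and to the function fields of prime divisors, we obtain the same exact sequence for $H^i_{\nr}$. The lemma follows by induction on $N$.
\end{proof}

\subsection{The Hodge--Tate map}
In this subsection $\Omega=\C_\ell$. We recall the following results of Scholze. There is an isomorphism $H^i(X,\Z_\ell)\otimes\C_\ell\simeq H^i(X_{\pet},\widehat\cO)$. If $\nu$ is the projection from the pro-\'etale site to the \'etale site, there are isomorphisms $R^i\nu_*\widehat\cO\simeq\Omega^i_X$, compatible with products and pullbacks \cite[\S3]{Sch13b}. The edge map of the Leray spectral sequence is therefore a functorial homomorphism of graded $\Z_\ell$-algebras
\[
\HT\colon H^*(X,\Z_\ell)\to H^0(X,\Omega_X^*).
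\]
If $X$ has no odd cohomology, the spectral sequence degenerates for reasons of parity, so the image of $\HT$ spans the target over $\C_\ell$.

The next statement is a variant of results of Bloch and Esnault \cite{BE96} and of Farb, Kisin and Wolfson \cite{FKW24}. They work modulo $\ell$ and assume good reduction. We give up control of $N$, and then no such assumption is needed.

\begin{proposition}\label{prop:HT}
Let $x\in H^i(X,\Z_\ell)$. If $\HT(x)\neq0$, then $[x]_N\neq0$ for some $N$. In particular, $\HT$ vanishes on divisor classes.
\end{proposition}

\begin{proof}
Let $m=\dim X$. Inside a small polydisc, choose an open affinoid $U_0\subset X$ isomorphic to the unit torus. Its ring of integral functions is $A_0=\cO_{\C_\ell}\langle T_1^{\pm1},\dots,T_m^{\pm1}\rangle$. For $f\in A_0$ of Gauss norm $1$, put $A=A_0\langle1/f\rangle$, and let $U=\{|f|=1\}\subset U_0$ be the corresponding affinoid. The map $A_0\to A$ preserves the Gauss norm.

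The cohomology of $U$ is computed on the perfectoid cover obtained by extracting all $\ell$-power roots of the $T_j$, see \cite[Lemmas 5.5 and 5.6]{Sch13a} and \cite[Proposition 3.23]{Sch13b}. The result is that $H^i(U_{\pet},\widehat\cO^+)$ is almost isomorphic to the sum of $\bigwedge^iA^m$ and a module killed by $\ell$. Hence
\[
H^0(U,\Omega^i_X)=H^i(U_{\pet},\widehat\cO)=\textstyle\bigwedge^iA^m[1/\ell],
\]
and the image of $H^i(U_{\pet},\widehat\cO^+)$ lies in $\ell^{-1}\bigwedge^iA^m$. These identifications are compatible with restriction from $U_0$ to $U$.

Suppose that $[x]_N=0$. Then $x$ vanishes modulo $\ell^N$ outside a divisor of $X$. Choose $f$ as above vanishing on the intersection of this divisor with $U_0$. Then $x|_U$ vanishes modulo $\ell^N$, so its image in $H^i(U_{\pet},\widehat\cO^+)$ is divisible by $\ell^N$. It follows that $\HT(x)|_{U_0}$ has Gauss norm at most $|\ell|^{N-1}$. If this holds for all $N$, then $\HT(x)$ vanishes on $U_0$, and hence on $X$.
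\end{proof}

\begin{lemma}\label{lem:HTcorr}
Let $S$ be a smooth projective surface and let $\Gamma\in\CH^2(X\times S)$. Then $\HT(\Gamma^*y)=\Gamma^*\HT(y)$ for all $y\in H^2(S,\Z_\ell)$.
\end{lemma}

\begin{proof}
There is a generically finite surjection $\pi\colon X'\to X$, with $X'$ smooth and projective, such that over a dense open subset of $X'$ the pullback of $\Gamma$ is an integral combination of graphs of morphisms $f_j\colon X'\to S$. On this open subset we have $\pi^*\Gamma^*=\sum n_jf_j^*$, both in cohomology and on $2$-forms. By Proposition \ref{prop:HT},
\[
\pi^*\HT(\Gamma^*y)=\sum n_jf_j^*\HT(y)=\pi^*\Gamma^*\HT(y).
\]
Finally, $\pi^*$ is injective on forms.
\end{proof}

\subsection{Boundary classes}\label{sec:boundary}
From now on, $B$ is a smooth connected complex curve and $\Omega$ is an algebraic closure of $\C(B)$. We fix an isomorphism of abstract fields $\Omega\simeq\C_\ell$, so that $\HT$ is defined for varieties over $\Omega$.

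By a \emph{henselian field at $b\in B$} we mean the fixed field $K\subset\Omega$ of an open subgroup of an inertia group above $b$. Its valuation ring $R$ is the henselisation of a smooth complex curve at a point. The group $I=\operatorname{Gal}(\Omega/K)\simeq\widehat\Z$ has a generator $\gamma$ determined by our roots of unity. For $X$ smooth and projective over $K$, the Hochschild--Serre spectral sequence gives a map
\[
\epsilon\colon H^4(X_\Omega,\Z/\ell^N)\to H^1\bigl(I,H^4(X_\Omega,\Z/\ell^N)\bigr)\hookrightarrow H^5(X,\Z/\ell^N),
\]
where the first arrow sends $x$ to the cocycle $\gamma\mapsto x$.

\begin{definition}
A class $x\in H^4(X_\Omega,\Z_\ell)$ is a \emph{boundary class over $K$} if there is $\xi\in\CH^3(X,1)$ such that $\cl(\xi)=\epsilon(x\bmod\ell^N)$ for all $N$.
\end{definition}

Boundary classes form a group. Degree-preserving correspondences defined over $K$ commute with $\cl$ and $\epsilon$, so they take boundary classes to boundary classes. The next lemma explains the name.

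\begin{lemma}\label{lem:vertical}
Let $W\to\Spec R$ be smooth and projective with special fibre $W_0$, and assume that $H^5(W_0,\Z/\ell^N)=0$ for all $N$. Let $\rho$ be a cycle of codimension two on $W_0$ which vanishes in $\CH^3(W)$. Then
\[
[\rho]\in H^4(W_0,\Z_\ell)=H^4(W_\Omega,\Z_\ell)
\]
is a boundary class over $K$.
\end{lemma}

\begin{proof}
Write $\rho=\sum\dv(f_i)$ for functions $f_i$ on subvarieties $Z_i\subset W$ of codimension two. Discarding those $Z_i$ which lie in $W_0$ does not change $[\rho]$. The remaining terms define $\xi\in\CH^3(W_K,1)$. The residue map
\[
\partial\colon H^5(W_K,\Z/\ell^N)\to H^4(W_0,\Z/\ell^N)
\]
sends $\cl(\xi)$ to $[\rho]$, up to a universal sign. It is injective, because $H^5(W,\Z/\ell^N)=0$. Moreover, $\epsilon$ is the cup product with the Kummer class of a uniformiser, so $\partial\circ\epsilon=\pm\mathrm{id}$. Hence $\cl(\xi)=\pm\epsilon([\rho])$.
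\end{proof}

\begin{lemma}\label{lem:monodromy}
Let $x$ be a boundary class over $K$. For every $N$, there is a class $u\in H^4_{\nr}(X_\Omega,\Z/\ell^N)$ such that
\[
\gamma u-u=[x]_N,
\]
and such that $d_2(u)$ lies in the image of $\CH^3(X_\Omega,1)$.
\end{lemma}

\begin{proof}
This is the usual description of an Abel--Jacobi invariant as an extension class, compare \cite[\S9]{Jan90}. Let $\xi=\sum(Z_i,f_i)$ be as in the definition, let $Z=\bigcup Z_i$, and let $\zeta\in H^5_Z(X,\Z/\ell^N)$ be its class. Represent the localisation triangle of $Z_\Omega\subset X_\Omega$ by a short exact sequence of complexes of discrete $I$-modules
\[
0\to C_Z\to C_X\to C_{X\setminus Z}\to0.
\]
Cohomology over $K$ is computed by the homotopy fibre of $\gamma-1$. Thus $\zeta$ is represented by a pair $(\zeta_0,\zeta_1)\in C_Z^5\oplus C_Z^4$ with $d\zeta_0=0$ and $d\zeta_1=(\gamma-1)\zeta_0$.

The equality $\cl(\xi)=\epsilon(x)$ means that there is $\theta\in C_X^4$ such that $d\theta=\zeta_0$, and such that the cocycle $\zeta_1-(\gamma-1)\theta$ represents $\pm x$. The image of $\theta$ in $C_{X\setminus Z}$ is a cocycle. Its class $u$ satisfies $\gamma u-u=\mp x$ on $X_\Omega\setminus Z_\Omega$. Since $Z$ has codimension two, $u$ is unramified. The boundary of $u$ is $\zeta_\Omega$, so $d_2(u)$ is, up to sign, the image of $\xi$. Changing the sign of $u$ if necessary proves the lemma.
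\end{proof}

We can now state our criterion. Fix any norm on the spaces $H^0(X_\Omega,\Omega_X^i)$.

\begin{proposition}\label{prop:criterion}
Let $X$ be a smooth, geometrically connected, projective variety over $\C(B)$, and let $y\in H^j(X_\Omega,\Z_\ell)$. Suppose that for infinitely many $b\in B$ we are given a boundary class $x_b$ over some henselian field at $b$. If the forms $\HT(x_b\cup y)$ are bounded away from zero, then $H^{4+j}_{\nr}(X_\Omega,\Z/\ell)$ is infinite. If $y=1$, then $\CH^3(X_\Omega,1)/\ell$ is infinite as well.
\end{proposition}

\begin{proof}
The group $H^{4+j}(X_\Omega,\Z_\ell)$ is compact, so $x_b\cup y$ converges to a class $z$ along a sequence of distinct points $b$. We have $\HT(z)\neq0$, so $[z]_N\neq0$ for some $N$ by Proposition \ref{prop:HT}. After removing finitely many terms of the sequence, we have $[x_b\cup y]_N=[z]_N$, and $X$ has good reduction at $b$. The inertia groups at $b$ then fix $y$. By Lemma \ref{lem:monodromy}, there are an unramified class $u_b$ and an element $\gamma_b$ of an inertia group at $b$ such that
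\[
(\gamma_b-1)\bigl(u_b\cup[y]_N\bigr)=[z]_N\neq0.
\]

The group $\operatorname{Gal}(\Omega/\C(B))$ acts on $H^{4+j}_{\nr}(X_\Omega,\Z/\ell^N)$ with open stabilisers. On a finite invariant subgroup, it acts through the Galois group of a finite cover of $B$, which has only finitely many branch points. Hence no finite invariant subgroup contains all the classes $u_b\cup[y]_N$. The first claim now follows from Lemma \ref{lem:devissage}.

Suppose that $y=1$ and that $\CH^3(X_\Omega,1)/\ell$ is finite. Then $\CH^3(X_\Omega,1)/\ell^N$ is finite. By \eqref{eq:BO}, the preimage under $d_2$ of its image is a finite invariant subgroup. It contains every $u_b$, which is a contradiction.
\end{proof}

\section{K3 surfaces}

\subsection{Rational curves}\label{sec:curves}
Fix an integer $d\geq1$. We begin with the K3 surfaces used by Mori and Mukai \cite{MM83}.

\begin{lemma}\label{lem:MoriMukai}
There is a K3 surface $Y_0$ whose Picard group has a basis consisting of two smooth rational curves $C_1,C_2$ which meet transversally in $d+2$ points. The class $H=C_1+C_2$ is ample and $H^2=2d$. There are finitely many stable maps of genus zero and class $H$ to $Y_0$, and at least one of them has domain $\PP^1$.
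\end{lemma}

\begin{proof}
Let $\varphi\colon E\to E'$ be an isogeny of elliptic curves of degree $2d+5$. The curve $E\times0$ and the graph of $\varphi$ give smooth rational curves $C_1,C_2$ on the Kummer surface of $E\times E'$. They meet transversally, in the $d+2$ images of the non-zero points of $\ker\varphi$. For $0\neq e\in E[2]$, the exceptional curves over $(e,0)$ and $(e,\varphi(e))$ have intersection numbers $(1,0)$ and $(0,1)$ with $(C_1,C_2)$. So the two curves span a primitive sublattice. Let $Y_0$ be a very general small deformation on which this lattice stays algebraic. The curves deform with their classes.

We have $H\cdot C_i=d$. The orthogonal complement of $H$ in $\Pic(Y_0)$ is generated by $C_1-C_2$, which has square $-2d-8$. Hence $H$ is ample. Any other integral curve meets both $C_1$ and $C_2$ non-negatively, so its class is $n_1C_1+n_2C_2$ with $n_1,n_2\geq1$. Therefore every member of $|H|$ other than $C_1+C_2$ is integral. A stable map of genus zero with integral image in $|H|$ is the normalisation of its image. There are finitely many of these, since $Y_0$ is not uniruled.

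There are exactly $d+2$ other stable maps $f\colon C\to Y_0$, obtained by gluing $C_1$ and $C_2$ at one of their intersection points. Each is unramified, with normal bundle $\omega_C$. Since $H^0(C,\omega_C)=0$, each is a reduced isolated point of the moduli space, and contributes $1$ to the reduced Gromov--Witten invariant of $H$. By the Yau--Zaslow formula for primitive classes \cite{BL00}, this invariant is the coefficient of $q^{d+1}$ in $\prod_{m\geq1}(1-q^m)^{-24}$. It is at least $\binom{d+24}{23}>d+2$. So there is a further stable map, and its domain is $\PP^1$.
\end{proof}

Let $F$ be the moduli space of primitively polarised K3 surfaces of degree $2d$, with a level structure which makes it a fine moduli space. It is smooth and quasi-projective of dimension $19$. Let $0\in F$ represent $(Y_0,H)$. On a small ball $\cU\subset F$ around $0$, we identify the second cohomology of all fibres, and we put $c=[C_2]$. The locus $D\subset\cU$ on which $c$ is algebraic is a smooth hypersurface, say $D=\{\psi=0\}$.

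Choose stable maps $f_0$ and $f_0'$ as in Lemma \ref{lem:MoriMukai}, with reducible and smooth domain respectively.

\begin{lemma}\label{lem:deform}
After shrinking $\cU$, the following hold.
\begin{enumerate}
\item[i)] The map $f_0$ deforms over $\cU$. Near the node, the family of domains has equation $xy=\psi^{a_0}$ for some $a_0\geq1$.
\item[ii)] The map $f_0'$ deforms, with domain $\PP^1$, over a finite surjective cover $\cU'\to\cU$.
\end{enumerate}
Both deformations are given by pieces of the relative moduli space of stable maps which are quasi-finite over $F$.
\end{lemma}

\begin{proof}
The relative moduli space of stable maps of genus zero and class $H$ has dimension at least $19$ at every point, see \cite{BHT11} and \cite[\S13.2]{Huy16}. Its fibre over $0$ is finite. So a component through $f_0'$ is finite and surjective over a neighbourhood of $0$, which proves ii).

At $f_0$, the moduli space is unramified over $F$, and hence \'etale by the bound on its dimension. The node has an equation $xy=\phi$, where $\phi$ is a function on $\cU$ with $\phi(0)=0$. Along $\{\phi=0\}$ the curve $C_2$ deforms, so $\{\phi=0\}\subset D$. It follows that $\phi$ is a unit times a positive power of $\psi$.
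\end{proof}

\subsection{A boundary class on the square}
The bound $a_{\max}$ in the next proposition does not depend on the arc. This uniformity is essential later.

\begin{proposition}\label{prop:square}
There is an integer $a_{\max}$ with the following property. Let $K$ be a henselian field at a point of $B$, with valuation ring $R$. Let $\Spec R\to F$ be a morphism which sends the closed point into $D\subset\cU$ and is transverse to $D$. Let $Y$ be the corresponding K3 surface over $K$. Then $Y\times Y$ has, over a finite extension of $K$, a boundary class of the form
\begin{equation}\label{eq:boundary}
a\,c\otimes c-\eta\otimes H-H\otimes\eta,
\end{equation}
where $1\leq a\leq a_{\max}$ and $\eta\in H^2(Y_\Omega,\Z_\ell)$.
\end{proposition}

\begin{proof}
Let $\cY\to\Spec R$ be the family, and let $\mu$ be the degree of $\cU'\to\cU$. After an extension of $K$ of degree at most $\mu$, Lemma \ref{lem:deform} gives families of stable maps
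\[
f\colon\cC\to\cY,\qquad f'\colon\cC'\simeq\PP^1_R\to\cY.
\]
The generic fibre of $\cC$ is $\PP^1$. Its special fibre has two components, which we again call $C_1$ and $C_2$, of classes $H-c$ and $c$.

Since $H$ is primitive, $f_K$ and $f'_K$ are birational onto their images. These images are different. Otherwise the two stable maps would be isomorphic over $K$, and so would their stable limits. Hence $\cC_K\times_Y\cC'_K$ is finite of degree $H^2=2d$. After a further extension of degree at most $2d$, we obtain sections $p$ of $\cC$ and $p'$ of $\cC'$ with a common image $P\in\cY(R)$. If $t$ is a uniformiser of the enlarged ring $R$, the node of $\cC$ has equation $xy=t^a$ with
\[
1\leq a\leq a_{\max}:=2d\mu a_0.
\]

Put $W=\cY\times_R\cY$. Consider the diagonal $\Delta\colon\cY\to W$, and the embeddings $i_1=(P,\mathrm{id})$ and $i_2=(\mathrm{id},P)$. They define a homomorphism
\[
\beta=\Delta_*-i_{1*}-i_{2*}\colon\CH^1(\cY)\to\CH^3(W).
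\]
The divisors $f_*[\cC]$ and $f'_*[\cC']$ both have class $H$, and $\CH^1(\cY)$ injects into $\Pic(Y_\Omega)$. We compute $\beta(H)$ using each of them.

Choose a coordinate $x$ on $\PP^1_R$ with a pole along $p'$. The divisor of $x_1-x_2$ on $\cC'\times_R\cC'$ is $\Delta_{\cC'}-p'\times\cC'-\cC'\times p'$. Pushing forward gives $\beta(H)=0$.

Now choose a coordinate $x$ on $\cC_K$ such that $x$ reduces to a coordinate on $C_1$ and $x/t^a$ reduces to a coordinate on $C_2$. The scheme $\cC\times_R\cC$ is smooth over $R$ at the generic points of the four surfaces $C_i\times C_j$. The function $x_1-x_2$ has order $a$ along $C_2\times C_2$, and order $0$ along the other three. Consider
\[
\Phi=\frac{x_1-x_2}{(x_1-x(p))(x_2-x(p))},
\]
and let $V$ be the vertical part of the divisor of $x-x(p)$ on $\cC$. If $x(p)=\infty$, omit the denominator and put $V=0$. Then
\begin{align*}
\dv(\Phi)={}&\Delta_\cC-p\times\cC-\cC\times p\\
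&+a\,C_2\times C_2-V\times(C_1+C_2)-(C_1+C_2)\times V.
\end{align*}
Under $f\times f$, the first line pushes forward to $\beta(H)=0$. So the second line pushes forward to a cycle on the special fibre which vanishes in $\CH^3(W)$. Its class is \eqref{eq:boundary}, with $\eta=f_*[V]$. We conclude by Lemma \ref{lem:vertical}.
\end{proof}

\subsection{Moduli spaces of twisted sheaves}
Let $\Lambda$ be the K3 lattice. For $x\in\Lambda$ with $x^2=2m\neq0$, we write
\[
s_x(y)=y-\frac{x\cdot y}{m}\,x
\]
for the corresponding reflection of $\Lambda_\Q$.

Let $K$ be the fixed field of a full inertia group at $b\in B$. A K3 surface $S$ over $K$ gives a family of K3 surfaces over a small punctured disc around $b$. A \emph{marking} of $S$ is an isometry from the second cohomology of this family to the constant local system $\Lambda$. If a marking exists, $\operatorname{Gal}(\Omega/K)$ acts trivially on the cohomology of $S_\Omega$. A marked surface has a period map $\omega_S$, defined on the punctured disc.

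The following is the construction of \cite{Bus19,Huy19}. We need to keep track of the field of definition and of the denominator.

\begin{lemma}\label{lem:isogeny}
Let $S$ be a marked K3 surface over $K$, and let $x\in\Lambda$ satisfy $x^2=2m\neq0$. Then there are a marked K3 surface $Y$ over $K$ and a cycle $Z\in\CH^2(S\times_KY)$ such that $\omega_Y=s_x\circ\omega_S$, and such that $Z^*=\pm2m\,s_x$ on second cohomology.
\end{lemma}

\begin{proof}
Consider the Mukai lattice of $S$, with the Hodge structure twisted by the $B$-field $x/m$. Its period is $e^{x/m}\omega_S$. The vector
\[
v=m\,e^{x/m}=(m,x,1)
\]
is primitive, isotropic and of type $(1,1)$. Let $Y$ be the moduli space of stable twisted sheaves with Mukai vector $\pm v$, for a generic polarisation. The sign is chosen so that the rank is $|m|$. By \cite[Theorems 3.16 and 3.19]{Yos06}, $Y$ is a K3 surface, and the Mukai morphism is a Hodge isometry $v^\perp/\Z v\simeq H^2(Y,\Z)$.

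This construction can be made over $K$. Indeed, the Galois group has cohomological dimension one and acts trivially on cohomology. So the $\mu_{|m|}$-gerbe with class $x\bmod m$, and all line bundles on $S_\Omega$, descend to $K$. The Mukai vector prescribes the rank, determinant and discriminant of a sheaf on this gerbe, and these conditions are Galois invariant. Thus $Y$ is defined over $K$. So is a universal sheaf $\mathcal E$ on $S\times Y$, twisted on $Y$ by the obstruction class.

The map $\iota(y)=(x\cdot y,y,0)$ is an isometry $\Lambda\simeq v^\perp/\Z v$, because the last coordinate of $v$ is $1$. Applying it to the fibres over the punctured disc, we obtain a marking of $Y$. For $y\in\Lambda_\C$ we have
\[
e^{x/m}y=\Bigl(0,y,\frac{x\cdot y}m\Bigr)=\iota(s_xy)+\frac{x\cdot y}{m}\,v.
\]
Hence $\omega_Y=s_x\circ\omega_S$.

By the definition of the Mukai morphism, the same formula says that the K\"unneth component in $H^2\otimes H^2$ of the normalised Chern character $\kappa(\mathcal E)=\operatorname{ch}(\mathcal E)e^{-c_1(\mathcal E)/|m|}$ induces $\pm s_x$, compare \cite[\S1.3]{Huy19}. The perfect complex $\mathcal E\otimes^L\mathcal E^\vee$ is untwisted, and we put $Z=c_2(\mathcal E\otimes^L\mathcal E^\vee)$. Its cohomology class is $-2|m|\kappa_2(\mathcal E)$, as required.
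\end{proof}

\section{Constructing unramified classes}

We now combine the results of the previous two sections.

\begin{theorem}\label{thm:main}
Let $S$ be a complex projective K3 surface which cannot be defined over $\Qbar$, with symplectic form $\sigma$. Let $X$ be a smooth connected complex projective variety, let $\Gamma\in\CH^2(X\times S)$, and put $\sigma_X=\Gamma^*\sigma$. Suppose that $\sigma_X^k\neq0$ for some $k\geq2$. Then $H^{2k}_{\nr}(X,\Z/\ell)$ and $\CH^3(X,1)/\ell$ are infinite for every prime $\ell$.
\end{theorem}

\begin{proof}
\emph{Step 1: spreading out.}
Choose a primitive polarisation on $S$, of degree $2d$. Its moduli point has a transcendental coordinate $\tau$. Completing $\tau$ to a transcendence basis, we find an algebraically closed subfield $k_0\subset\C$ such that $\tau\notin k_0$ and $\C$ is algebraic over $k_0(\tau)$. The field $k_0$ is isomorphic to $\C$.

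The hypothesis and the conclusion are algebraic. We may therefore assume that $S$, $X$ and $\Gamma$ are defined over the function field of a complex curve $B$, and that $S$ is the generic fibre of a non-isotrivial polarised family over $B$. We have to prove the conclusion for $X_\Omega$, with $\Omega\simeq\C_\ell$ as in Section \ref{sec:boundary}.

Choose a small disc $\mathbb D\subset B$ and a marking of the family over it. Let $h\in\Lambda$ be the polarisation and put $L=h^\perp$. We obtain a non-constant period map
\[
\omega\colon\mathbb D\to\mathcal D=\{[z]\in\PP(L_\C)\mid z^2=0,\ z\cdot\bar z>0\}.
\]
Embed $\Omega$ over $\C(B)$ in an algebraic closure of the field of meromorphic functions on $\mathbb D$. This identifies $H^2(S_\Omega,\Z_\ell)$ with $\Lambda\otimes\Z_\ell$. For each $b\in\mathbb D$, extend the valuation at $b$ to that algebraic closure, and let $K_b\subset\Omega$ be the resulting inertia field. Then $S$ is a marked K3 surface over $K_b$, and its marking induces the same identification for every $b$.

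\medskip
\emph{Step 2: the choice of a divisor.}
Define $\lambda\colon\Lambda\otimes\Z_\ell\to\C_\ell$ by $\HT(y)=\lambda(y)\sigma$. This functional is non-zero, and it vanishes on divisor classes by Proposition \ref{prop:HT}. By Lemma \ref{lem:HTcorr},
\begin{equation}\label{eq:lambda}
\HT(\Gamma^*y)=\lambda(y)\sigma_X.
\end{equation}

Take $(Y_0,H)$, $\cU$, $D$ and $c$ as in Section \ref{sec:curves}. Mark $Y_0$ so that $H$ corresponds to $h$. The stabiliser of $h$ in $O(\Lambda)$ acts irreducibly on $L_\Q$, and $c\notin\Q h$. After changing the marking, we may therefore assume that $\lambda(c)\neq0$. Choose $e\geq1$ such that
\begin{equation}\label{eq:e}
|\ell^e\lambda(y)|<|\lambda(c)|\qquad\text{for all }y\in\Lambda\otimes\Z_\ell.
\end{equation}
The marking identifies $\cU$ with an open subset of $\mathcal D$, and $D$ with $\cU\cap c^\perp$.

\medskip
\emph{Step 3: approximation.}
We claim that there are infinitely many $b\in\mathbb D$ for which there is a product of reflections $g=s_{x_r}\cdots s_{x_1}$ with the following properties.
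\begin{enumerate}
\item[i)] We have $r\leq20$, and each $x_i$ lies in $L$ and satisfies $x_i^2=2m_i$ with $\ell\nmid m_i$.
\item[ii)] We have $g\equiv1\pmod{\ell^e}$ on $\Lambda\otimes\Z_\ell$.
\item[iii)] The curve $g\circ\omega$ meets $D\subset\cU$ transversally at $b$.
\end{enumerate}

Let $b_0\in\mathbb D$ be any point at which $d\omega\neq0$. The group $SO(L_\R)$ acts transitively on $\mathcal D$, and the stabiliser of a point acts irreducibly on the tangent space. So there is $g_\infty\in SO(L_\R)$ which satisfies iii) at $b_0$. Since $L$ has rank $21$, the Cartan--Dieudonn\'e theorem writes $g_\infty$ as a product of $r$ real reflections, with $r$ even and $r\leq20$.

The lattice $L$ contains a hyperbolic plane, and hence a vector $x_0$ with $x_0^2=2$. The lines spanned by vectors of $x_0+\ell^eL$ are dense in $\PP(L_\R)$. We approximate the $r$ real reflections by reflections in such vectors $x_i$. Since $L$ is even, we have $m_i\equiv1$ and $s_{x_i}\equiv s_{x_0}$ modulo $\ell^e$. This gives i), and also ii) because $r$ is even. Finally, a simple zero of a holomorphic function persists under small perturbations. So iii) holds at a point $b$ which can be taken arbitrarily close to $b_0$. As $b_0$ was arbitrary, the claim follows.

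\medskip
\emph{Step 4: the boundary classes.}
Fix $b$ and $g$ as in Step 3. Applying Lemma \ref{lem:isogeny} $r$ times, we obtain a marked K3 surface $Y$ over $K_b$ with period map $g\circ\omega$, and a cycle $Z\in\CH^2(S\times Y)$ over $K_b$ such that
\[
Z^*=\pm q\,g^{-1},\qquad q=2^rm_1\cdots m_r.
\]

For very general $t$ near $b$, the fibre $Y_t$ has the same period as a marked surface in $\cU$. By the global Torelli theorem, $h$ becomes ample on $Y$ after we change the marking by a sign and by reflections in $(-2)$-classes of $\Pic(Y_t)=\Pic(Y)$. This does not change the period map. It changes the class corresponding to $c$ only by a sign and by a divisor class. Since $Z^*$ takes divisor classes to divisor classes, we have, for the new marking,
\begin{equation}\label{eq:Zc}
\lambda(Z^*h)=0,\qquad|\lambda(Z^*c)|=|q\,\lambda(g^{-1}c)|=|2^r\lambda(c)|.
\end{equation}
The last equality follows from i), ii) and \eqref{eq:e}.

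The marked polarised surface $(Y,h)$ is a $K_b$-point of $F$. On the punctured disc it is given by $g\circ\omega$, which is holomorphic at $b$. So this point extends to the valuation ring of $K_b$, and the resulting arc is transverse to $D$ by iii). Proposition \ref{prop:square} now gives a boundary class \eqref{eq:boundary} on $Y\times Y$, over a henselian field at $b$.

Let $\Theta\in\CH^2(X\times Y)$ be the composite of $\Gamma$ and $Z$, so that $\Theta^*=\Gamma^*Z^*$. The product of its two pullbacks to $X\times Y\times Y$ is a correspondence over $K_b$ which sends $y_1\otimes y_2$ to $\Theta^*y_1\cup\Theta^*y_2$. Therefore
\[
x_b=a\,(\Theta^*c)^2-2\,\Theta^*\eta\cup\Theta^*h
\]
is a boundary class on $X$, over a henselian field at $b$.

\medskip
\emph{Step 5: conclusion.}
Regard $c\in\Lambda$ as a class on $S_\Omega$, and put $y=(\Gamma^*c)^{k-2}$. This class does not depend on $b$. By \eqref{eq:lambda} and \eqref{eq:Zc},
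\[
\HT(x_b\cup y)=a\,\lambda(Z^*c)^2\,\lambda(c)^{k-2}\,\sigma_X^k.
\]
The coefficient has $\ell$-adic absolute value at least $|a_{\max}!\,2^{40}\lambda(c)^k|$, independently of $b$. By Proposition \ref{prop:criterion}, the group $H^{2k}_{\nr}(X_\Omega,\Z/\ell)$ is infinite. Since $\sigma_X^2\neq0$, we may also take $k=2$ and $y=1$, which shows that $\CH^3(X_\Omega,1)/\ell$ is infinite.
\end{proof}

\section{Hyperk\"ahler manifolds}

\subsection{Moduli spaces of sheaves}

\begin{corollary}\label{cor:moduli}
Let $S$ be a complex projective K3 surface which cannot be defined over $\Qbar$, and let $n\geq2$. Let $X$ be either $S^n$, or a moduli space $M_H(v)$ of dimension $2n$, with $v$ primitive and $H$ generic. Then for every prime $\ell$, the groups $H^{2k}_{\nr}(X,\Z/\ell)$ for $2\leq k\leq n$, and the group $\CH^3(X,1)/\ell$, are infinite.
\end{corollary}

\begin{proof}
For $S^n$, let $\Gamma$ be the sum of the graphs of the projections. For $M_H(v)$, let $\Gamma$ be the second Chern class of a quasi-universal sheaf. On the transcendental lattice, it acts as a non-zero multiple of the Mukai morphism, which is a Hodge isometry $v^\perp\simeq H^2(M_H(v),\Z)$ by \cite{OGr97,Yos01}. In both cases $\Gamma^*\sigma$ is a symplectic form, and Theorem \ref{thm:main} applies.
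\end{proof}

\begin{remark}
Let $A$ be an abelian surface whose Kummer surface cannot be defined over $\Qbar$. Composing the incidence correspondence with the rational map from $A$ to its Kummer surface, we see that the same conclusion holds for $A^n$ and for the generalised Kummer variety of $A$ of dimension $2n$.
\end{remark}

\begin{corollary}\label{cor:K3n}
Let $X$ be a projective hyperk\"ahler manifold of $\mathrm{K3}^{[n]}$-type, $n\geq2$, which cannot be defined over $\Qbar$. Suppose that $T(X)_\Q$ is Hodge isometric to $T(S)_\Q$ for a projective K3 surface $S$. This is always the case if $X$ has Picard rank at least $4$. Then the conclusion of Corollary \ref{cor:moduli} holds for $X$.
\end{corollary}

\begin{proof}
If the Picard rank is at least $4$, then $T(X)_\Q$ has signature $(2,s)$ with $s\leq17$. It embeds in $\Lambda_\Q$, because in codimension at least three the only obstruction is the signature. The surjectivity of the period map then provides $S$.

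By Witt's theorem, the isometry extends to a Hodge isometry $H^2(S^{[n]},\Q)\simeq H^2(X,\Q)$. Every rational Hodge isometry between projective manifolds of $\mathrm{K3}^{[n]}$-type is algebraic \cite{Mar24}. After clearing denominators, we obtain $\Gamma\in\CH^2(X\times S)$ such that $\Gamma^*\sigma$ is symplectic.

It remains to check that $S$ cannot be defined over $\Qbar$. Suppose it can. Conjugating $\Gamma$, we see that the symplectic form of every conjugate of $X$ over $\Qbar$ is the image of $\sigma$ under a rational linear map. So these conjugates have only countably many periods. On the other hand, they include the very general points of the $\Qbar$-closure of the moduli point of $X$, taken with some polarisation. This closure has positive dimension, which contradicts the local Torelli theorem.
\end{proof}

\subsection{Lines on a cubic fourfold}
The variety of lines on a smooth cubic fourfold is a hyperk\"ahler fourfold of $\mathrm{K3}^{[2]}$-type. These varieties form a locally complete family, polarised by the Pl\"ucker class $h$, and $h^4=108$ \cite{BD85}. For a very general cubic the transcendental lattice has rank $22$, so Theorem \ref{thm:main} does not apply. We find the boundary classes in another way.

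\begin{theorem}\label{thm:fano}
Let $X$ be the variety of lines on a very general complex cubic fourfold. Then $H^4_{\nr}(X,\Z/\ell)$ and $\CH^3(X,1)/\ell$ are infinite for every prime $\ell$.
\end{theorem}

\begin{proof}
Let $\mathcal P\subset\PP^{55}$ be the space of smooth cubics, and let $\mathcal X\to\mathcal P$ be the family of varieties of lines. As in \cite{FLV19}, we use that $\mathcal X$ is an open subset of a projective bundle over $\operatorname{Gr}(2,6)$. Hence $\CH^3(\mathcal X)$ is finitely generated.

Let $D\subset\mathcal P$ be an irreducible Noether--Lefschetz divisor \cite{Has00}. The geometric generic fibre over $D$ has Picard rank two. Let $\delta\neq0$ be a divisor class on it which is orthogonal to $h$. Then $\delta$ is Galois invariant over an extension of $\C(D)$ of degree at most two. The class $108\delta$ comes from a line bundle over that extension, because $h^4$ gives a zero-cycle of degree $108$. Square this line bundle, push forward to $\C(D)$, multiply by $2$ if the extension is trivial, and take the closure. We obtain a cycle $\rho_{D,\delta}\in\CH^3(\mathcal X)$, supported over $D$, whose class on a general fibre over $D$ is $2\cdot108^2\,\delta^2$.

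There are countably many pairs $(D,\delta)$. Let $B$ be the intersection of $\mathcal P$ with a very general line. It meets each $D$ transversally, in very general points. The geometric generic point of $B$ lies over the generic point of $\PP^{55}_\Q$, so $\mathcal X_\Omega$ is isomorphic to $X$ as a scheme. It therefore suffices to treat $\mathcal X_\Omega$.

Fix a base point of $B$, and let $L$ be the primitive second cohomology of its fibre. Write $\HT(y)=\lambda(y)\sigma$ on $H^2(\mathcal X_\Omega,\Z_\ell)$, where $\sigma$ is the symplectic form. Since $\lambda\neq0$ and $\lambda(h)=0$, there are $\delta_0\in L$ and $e\geq1$ such that $|\lambda|$ is constant and non-zero on $\delta_0+\ell^eL$. The hyperplanes orthogonal to the vectors of this coset are dense in the period domain, and the period map of $\mathcal P$ is a submersion. So we obtain infinitely many distinct divisors $D_j$, each with a branch near the base point along which some $\delta_j\in\delta_0+\ell^eL$ is algebraic. Put $\rho_j=\rho_{D_j,\delta_j}$.

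The $\Z_{(\ell)}$-module spanned by the $\rho_j$ is finitely generated, say by $\rho_1,\dots,\rho_{j_0}$. For each $j>j_0$, there is then a relation
\[
n_j\rho_j=\sum_{i\leq j_0}n_{ij}\rho_i\quad\text{in }\CH^3(\mathcal X),\qquad\ell\nmid n_j.
\]
Choose $b_j\in B\cap D_j$. It lies on no other $D_i$. We restrict the relation to the henselisation of $B$ at $b_j$, where its right-hand side vanishes. By Lemma \ref{lem:vertical}, a monodromy translate of
\[
x_j=2\cdot108^2\,n_j\,\delta_j^2
\]
is a boundary class over a henselian field at $b_j$. Since $\pi_1(B)\to\pi_1(\mathcal P)$ is surjective, $x_j$ itself is a boundary class over a conjugate of that field. The forms
\[
\HT(x_j)=2\cdot108^2\,n_j\,\lambda(\delta_j)^2\sigma^2
\]
all have the same non-zero norm, and we conclude by Proposition \ref{prop:criterion}.
\end{proof}

\end{document}
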